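\documentclass[aps,pra,twocolumn,amsmath,amssymb,10pt]{revtex4-1}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\expv}[1]{\langle #1\rangle}
\newcommand{\rhof}{\rho_\mathrm{f}}
\newcommand{\Hopt}{H_\mathrm{opt}}
\newcommand{\Hpure}{H_\mathrm{pure}}
\newcommand{\Hcorr}{H_\mathrm{corr}}
\newcommand{\Hs}{H_\mathrm{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal depolarizing channel parameter estimation using noisy initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study estimation of the qubit depolarizing channel parameter $\lambda$ using $m$ channel invocations, $n$ qubits of polarization $r$ and arbitrary unitary control. We bound the quantum Fisher information of every protocol in terms of the initial entropy deficit per invocation. We then show that a protocol which recycles its qubits attains this bound for large $n$ and $m$, at every polarization and every ratio $n/m$. The optimum is given by a variational formula involving one invocation. It equals the optimum for unlimited pure states precisely when the entropy deficit per invocation is at least the entropy of the channel's Pauli errors. For weak polarization it exceeds the performance of the correlated state protocol of Collins and Stephens with the same resources. The factor is at least $(1-\lambda^2)^{-2}$ for the single invocation form of that protocol, and tends to $e$ as $\lambda\to1$ for its best multiple invocation form. For any fixed $n$ and $m$ we also find the optimum to lowest order in $r$, within a factor $(n-1)/n$.
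\end{abstract}

\maketitle

\section{Introduction}

Quantum parameter estimation asks how accurately an evolution can be identified by applying it to quantum systems and measuring them~\cite{helstrom,braunstein}. Here the evolution is the qubit depolarizing channel,
\begin{equation}
 \Gamma(\rho)=\lambda\rho+\frac{1-\lambda}{2}\Tr[\rho]\,I,
\end{equation}
and the unknown parameter satisfies $0\leqslant\lambda<1$.

With an unlimited supply of pure states, the best strategy applies each invocation to half of a new maximally entangled pair~\cite{fujiwara01,fujiwara03}. In settings such as nuclear magnetic resonance only mixed states are supplied. Collins and Stephens~\cite{cs}, following work on other channels~\cite{modi,collins13}, showed that correlating many mixed qubits then helps. With $n$ weakly polarized qubits and $m$ invocations, their protocol improves on a single qubit by a factor $mn\lambda^{2m-2}$ per invocation. They left open whether other unitaries do better.

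Later work has also evaluated particular protocols. Collins obtained a gain between $n-1$ and $n$ for one invocation of any unital qubit channel, to lowest order in the polarization~\cite{collins19}. This has been extended to noisy spectator qubits~\cite{larrechea}, and repeated invocations on small probes have been analyzed further~\cite{mehmood}. The optimum over all unitary preparations of a mixed state is known when the evolution is itself unitary~\cite{fiderer}. The work cost of estimation has also been studied, with phase estimation as the example~\cite{lipka}. We know of no earlier solution of the optimization problem for a noise parameter with a limited supply of mixed qubits.

We solve this problem in the limit of many qubits and invocations, for all polarizations. The relevant resource turns out to be the amount by which the initial entropy falls short of its maximum. Each invocation uses up some of this deficit, and we find the best rate at which it can be exchanged for Fisher information. We also treat registers of any fixed size at weak polarization.

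Several ingredients are borrowed. The entropy deficit is the standard measure of purity as a resource~\cite{hho}. It limits noisy reversible computation~\cite{abin} and can be concentrated by data compression~\cite{sv}. Bounding the Fisher information one invocation at a time is the idea behind amortization~\cite{katariya}, and squeezed inputs are known to attain asymptotic estimation limits when pure states are free~\cite{zhou}. Our contribution is a bound that charges each invocation for the entropy it produces, together with a protocol that meets it.

Section~\ref{sec:est} specifies the allowed protocols and Sec.~\ref{sec:base} collects the baselines. Sections~\ref{sec:bound} and~\ref{sec:recycle} contain the main results, namely the bound and its attainment. Section~\ref{sec:weak} treats weak polarization. Longer proofs appear in the appendices.

\section{Quantum parameter estimation}
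\label{sec:est}

We use the general scheme of Ref.~\cite{cs}. A register of $n$ qubits undergoes unitaries $U_1,\ldots,U_{m+1}$, with one channel invocation between each consecutive pair. The resulting state $\rhof(\lambda)$ is measured. Since swaps can be absorbed into the unitaries, we let $\Gamma$ always act on the first qubit, called the probe. This covers parallel and sequential invocations, as well as coherent feedback.

Accuracy is measured by the quantum Fisher information $H=\Tr[\rhof\Lambda^2]$, where $\dot\rho_\mathrm{f}=(\Lambda\rhof+\rhof\Lambda)/2$ and a dot denotes $\partial/\partial\lambda$. Every unbiased estimator has variance at least $1/H$~\cite{helstrom,braunstein}. We use the variational form~\cite{macieszczak}
\begin{equation}
 H=\max_{L=L^\dagger}\left\{2\Tr[\dot\rho_\mathrm{f}L]-\Tr[\rhof L^2]\right\},
 \label{eq:var}
\end{equation}
which holds because the expression in braces equals $H-\Tr[\rhof(L-\Lambda)^2]$. Rescaling $L$ shows that any observable $T$ gives
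\begin{equation}
 H\geqslant\frac{(\partial_\lambda\expv{T})^2}{\expv{T^2}}.
 \label{eq:moment}
\end{equation}
As usual in local estimation, the unitaries may be chosen for the value of $\lambda$ at which $H$ is evaluated, but they are held fixed when differentiating.

\subsection{Initial state resources}

Each qubit starts in $\rho_0=(I+r\sigma_z)/2$, with $0<r\leqslant1$. There are no resets or intermediate measurements, since either would supply pure states. We denote the maximum of $H$ over all the unitaries by $\Hopt(n,m,r)$.

Let $S$ be the von Neumann entropy and $D(\cdot\Vert\cdot)$ the relative entropy, both with natural logarithms. The \emph{entropy deficit} of one qubit, $\ln2-S(\rho_0)$, is
\begin{equation}
 \kappa(r)=\frac{1+r}{2}\ln(1+r)+\frac{1-r}{2}\ln(1-r),
\end{equation}
so that $\kappa(r)=r^2/2+O(r^4)$.

\section{Depolarizing channel parameter estimation: known protocols and baselines}
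\label{sec:base}

One invocation on one qubit gives $\Hs=r^2/(1-\lambda^2r^2)$~\cite{cs}. With unlimited pure states the optimum per invocation is~\cite{fujiwara01,fujiwara03}
\begin{equation}
 \Hpure=\frac{3}{(1-\lambda)(1+3\lambda)}.
\end{equation}
This is the classical Fisher information of the Pauli error applied by the channel, which is $I$ with probability $(1+3\lambda)/4$ and each of $\sigma_x,\sigma_y,\sigma_z$ with probability $(1-\lambda)/4$. (The preprint of Ref.~\cite{cs} prints $3+\lambda$ in place of $1+3\lambda$.)

The correlated state protocol of Ref.~\cite{cs} polarizes the qubits along $y$, applies a controlled-$Z$ gate to every pair and a Hadamard gate to every qubit, and invokes the channel on $m\leqslant n$ of them. To lowest order in $r$ it gives
\begin{equation}
 \Hcorr\approx n\,m^2\lambda^{2m-2}r^2.
 \label{eq:cs}
\end{equation}
For $m=1$, Appendix~\ref{app:cs} shows that for all $n\geqslant2$ and all $r$,
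\begin{equation}
 \Hs<\Hcorr\leqslant\frac{1}{2(1-\lambda)}+\sum_\pm\frac{(1\pm2r)^2}{4[1+\lambda(1\pm2r)]}.
 \label{eq:csbounds}
\end{equation}
The first inequality was conjectured in Ref.~\cite{cs}. The second shows that the gain saturates as qubits are added. Its right side is below $\Hpure$ for $r<1$ and tends to $1/(1-\lambda^2)$ as $r\to0$.

\section{Multiple channel uses: a bound for all protocols}
\label{sec:bound}

Let $\cE(X)=(I/2)\otimes\Tr_1X$ be complete depolarization of the probe, and write $\bar\rho=\cE(\rho)$. Then $\Gamma=\lambda\,\mathrm{id}+(1-\lambda)\cE$. Both maps are self-adjoint, so they act on observables as they do on states. We assign a cost and a yield to each state $\rho$ of the probe and its spectators.

The cost is the entropy produced by one invocation,
\begin{equation}
 \Delta(\rho):=S(\Gamma\rho)-S(\rho).
\end{equation}
Since $D(\rho\Vert\bar\rho)=S(\bar\rho)-S(\rho)$, expanding the relative entropies verifies that
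\begin{equation}
\begin{split}
 \Delta(\rho)={}&\lambda D(\rho\Vert\Gamma\rho)+(1-\lambda)D(\bar\rho\Vert\Gamma\rho)\\
 &+(1-\lambda)D(\rho\Vert\bar\rho).
\end{split}
\label{eq:relent}
\end{equation}
Thus $\Delta$ is nonnegative and convex.

To define the yield, let $\cV(L):=\Gamma(L^2)-\Gamma(L)^2$. This is the noise that one invocation adds to an observable $L$. Write $L=\cE(L)+M$, so that $\cE(M)=0$. The term $\cE(L)$ acts only on the spectators and cancels from $\cV$, giving
\begin{equation}
\begin{split}
 \dot\Gamma(L)&=M,\\
 \cV(L)&=\cV(M)=(1-\lambda)\left[\lambda M^2+\cE(M^2)\right].
\end{split}
\label{eq:V}
\end{equation}
The yield is
\begin{equation}
\begin{split}
 J(\rho)&:=\sup_M\left\{2\Tr[\rho M]-\Tr[\rho\cV(M)]\right\}\\
 &\phantom{:}=\sup_M\frac{(\Tr[\rho M])^2}{\Tr[\rho\cV(M)]},
\end{split}
\label{eq:J}
\end{equation}
where $M$ is Hermitian with $\cE(M)=0$, and $0/0$ is read as $0$. Only the noise added by the channel enters the denominator, so $J$ can exceed the quantum Fisher information of $\Gamma\rho$. For example, one qubit of polarization $r$ has $J\geqslant r^2/(1-\lambda^2)$. Appendix~\ref{app:g} shows that $J\leqslant\Hpure$ always.

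The best yield for a given cost is
\begin{equation}
 g(\epsilon):=\sup\left\{J(\rho):\Delta(\rho)\leqslant\epsilon\right\},
 \label{eq:g}
\end{equation}
where any number of spectator qubits is allowed. This function is nondecreasing, and it is also concave. To see this, mix two states while labeling them with an extra spectator. The cost of the mixture is the average cost, and a block diagonal $M$ shows that its yield is at least the average yield.

\emph{Result 1. For all $n$, $m$ and $r$,}
\begin{equation}
 \frac{\Hopt(n,m,r)}{m}\leqslant g\!\left(\frac{n\kappa(r)}{m}\right).
 \label{eq:bound}
\end{equation}

To prove this, let $\rho_j$ be the state just before invocation $j$, for $1\leqslant j\leqslant m$. Given a final observable $L$, put $L_m=U_{m+1}^\dagger LU_{m+1}$ and $L_{j-1}=U_j^\dagger\Gamma(L_j)U_j$. The product rule gives
\begin{equation}
 \Tr[\dot\rho_\mathrm{f}L]=\sum_{j=1}^m\Tr[\rho_j\dot\Gamma(L_j)].
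\end{equation}
Substituting $\Gamma(L_j^2)=\cV(L_j)+U_jL_{j-1}^2U_j^\dagger$ for $j=m,\ldots,1$ gives
\begin{equation}
 \Tr[\rhof L^2]=\sum_{j=1}^m\Tr[\rho_j\cV(L_j)]+\Tr[\rho_0^{\otimes n}L_0^2].
\end{equation}
The last term is nonnegative, so Eqs.~\eqref{eq:var}, \eqref{eq:V} and~\eqref{eq:J} imply
\begin{equation}
 H\leqslant\sum_jJ(\rho_j)\leqslant\sum_jg\bigl(\Delta(\rho_j)\bigr).
\end{equation}
Unitaries preserve entropy, and therefore
\begin{equation}
 \sum_j\Delta(\rho_j)=S(\rhof)-nS(\rho_0)\leqslant n\kappa(r).
\end{equation}
Concavity and monotonicity of $g$ now give Eq.~\eqref{eq:bound}. The proof is unchanged if any number of maximally mixed qubits is added to the register.

\section{Multiple channel uses: recycling protocol}
\label{sec:recycle}

The proof suggests two requirements for attaining the bound. The measured observable should hardly fluctuate before the channel acts, and no entropy deficit should be left unused.

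The \emph{recycling protocol} meets both. Choose a state $\rho$ on $q$ qubits and an observable $M$ that are nearly optimal in Eqs.~\eqref{eq:J} and~\eqref{eq:g}. The protocol runs in rounds, each using $k$ groups of $q$ qubits. A round starts with these groups in a subspace of dimension about $e^{kS(\rho)}$. Every state in this subspace reproduces the relevant averages of $\rho$, but the sum of $M$ over the groups is confined to a window much narrower than $\sqrt{k}$. The channel acts once on each group, and the new value of the sum is written coherently into $O(\log k)$ record qubits.

The groups now occupy a subspace of dimension about $e^{kS(\Gamma\rho)}$. A unitary returns them to the first subspace and moves the excess entropy, about $k\Delta(\rho)$, to the other qubits. Appendix~\ref{app:subspace} constructs the subspace and Appendix~\ref{app:protocol} analyzes the protocol, with the following outcome.

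\emph{Result 2. Fix $r$ and $\lambda$, and let $n,m\to\infty$ with $n\kappa(r)/m\to\epsilon$, where $0<\epsilon<\infty$. Then}
\begin{equation}
 \frac{\Hopt(n,m,r)}{m}\longrightarrow g(\epsilon).
 \label{eq:main}
\end{equation}

In this limit the number of qubits and their polarization matter only through the product $n\kappa(r)$.

Explicit protocols come from the two qubit states $\omega_a=a\ket{\Phi}\bra{\Phi}+(1-a)I/4$, where $\ket{\Phi}$ is a Bell state and $0\leqslant a\leqslant1$. Their entropy is
\begin{equation}
 h(a)=-\frac{1+3a}{4}\ln\frac{1+3a}{4}-\frac{3(1-a)}{4}\ln\frac{1-a}{4},
\end{equation}
and $\Gamma\omega_a=\omega_{\lambda a}$. The choice $M=\ket{\Phi}\bra{\Phi}-I/4$ has $\Tr[\omega_aM]=3a/4$ and $\Tr[\omega_a\cV(M)]=3(1-\lambda)(1+\lambda+2\lambda a)/16$. Hence
\begin{equation}
 g\bigl(h(\lambda a)-h(a)\bigr)\geqslant\frac{3a^2}{(1-\lambda)(1+\lambda+2\lambda a)}.
 \label{eq:iso}
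\end{equation}

\subsection{Reaching the pure state optimum}

Setting $a=1$ in Eq.~\eqref{eq:iso} gives $\Hpure$ at cost $h(\lambda)$, which is the entropy of the Pauli errors. Appendix~\ref{app:g} shows that no smaller cost suffices.

\emph{Result 3. The limit in Eq.~\eqref{eq:main} equals $\Hpure$ if and only if}
\begin{equation}
 \lim\frac{n}{m}\geqslant\frac{h(\lambda)}{\kappa(r)}.
 \label{eq:threshold}
\end{equation}

That $\Hpure$ can be reached at all follows from algorithmic cooling~\cite{sv}, which produces a Bell pair from $2\ln2/\kappa(r)$ qubits. Equation~\eqref{eq:threshold} gives the exact requirement, which is smaller for every $\lambda>0$ and vanishes as $\lambda\to1$.

For example, at $r=0.1$ and $\lambda=0.9$, about $70$ qubits per invocation give $\Hpure=8.11$. Distilling a new Bell pair each time needs about $277$. By Eq.~\eqref{eq:csbounds}, the single invocation correlated state protocol stays below $5.27$ with any number of qubits.

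\subsection{Fisher information per qubit}

When qubits are scarce, the relevant quantity is the initial slope of $g$. By concavity this is
\begin{equation}
 C(\lambda):=\lim_{\epsilon\to0}\frac{g(\epsilon)}{\epsilon}=\sup_{\epsilon>0}\frac{g(\epsilon)}{\epsilon}.
\end{equation}

\emph{Result 4. However often the channel is invoked, $H\leqslant n\kappa(r)C(\lambda)$, and $\sup_m\Hopt/n\to\kappa(r)C(\lambda)$ as $n\to\infty$. With $C_0:=2/(1-\lambda^2)^2$,}
\begin{equation}
 1\leqslant\frac{C(\lambda)}{C_0}\leqslant\min\left\{2,\frac{(1+\lambda)^2}{4\lambda}\right\}.
 \label{eq:C}
\end{equation}

The first two claims follow from Results 1 and 2. For the lower bound, let $a\to0$ in Eq.~\eqref{eq:iso} and use $h(a)=\ln4-3a^2/2+O(a^3)$. The upper bound is proved in Appendix~\ref{app:g}. The two bounds differ by less than $0.3\%$ for $\lambda\geqslant0.9$.

\section{Weak initial polarization}
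\label{sec:weak}

\subsection{Many qubits}

To compare with Ref.~\cite{cs} at equal resources, suppose that the correlated state protocol is repeated many times, each time with $n_0$ new qubits and $m_0$ invocations. Its gain over $\Hs\approx r^2$, per invocation, is $n_0m_0\lambda^{2m_0-2}$.

Give the same qubits and invocations to the recycling protocol. Then $\epsilon\approx n_0r^2/(2m_0)$. Taking first the number of repetitions to infinity and then $r\to0$, the optimal gain is $n_0C(\lambda)/(2m_0)$. By Eq.~\eqref{eq:C}, the ratio of the two gains is at least
\begin{equation}
 \frac{1}{\left[m_0\lambda^{m_0-1}(1-\lambda^2)\right]^2}\geqslant\frac{1}{(1-\lambda^{2m_0})^2}.
 \label{eq:ratio}
\end{equation}
The inequality uses $\sum_{j=0}^{m_0-1}\lambda^{2j}\geqslant m_0\lambda^{m_0-1}$. Thus \emph{for every $0<\lambda<1$, the recycling protocol is strictly better than the correlated state protocol, whatever $n_0$ and $m_0$ the latter uses.}

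For $m_0=1$ the ratio is at least $(1-\lambda^2)^{-2}$. For the choice $m_0\approx1/(1-\lambda^2)$ found to be best in Ref.~\cite{cs}, it tends to $e$ as $\lambda\to1$. Table~\ref{tab:gain} gives examples.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccc}
 $\lambda$ & $m_0$ & Gain of Ref.~\cite{cs} & Optimal gain\\
 \hline
 $0.70$ & $1$ & $1.00$ & $3.84$ to $3.97$\\
 $0.80$ & $2$ & $1.28$ & $3.85$ to $3.91$\\
 $0.90$ & $5$ & $2.15$ & $5.54$ to $5.56$\\
 $0.95$ & $10$ & $3.97$ & $10.51$ to $10.53$\\
 $0.99$ & $50$ & $18.67$ & $50.50$ to $50.51$
\end{tabular}
\end{ruledtabular}
\caption{Gains per invocation at weak polarization, in units of $n_0$, for equal total resources. The last column evaluates the bounds of Eq.~\eqref{eq:C}.}
\label{tab:gain}
\end{table}

\subsection{A fixed number of qubits}

The recycling protocol needs a large register. At weak polarization a simpler protocol also improves on Eq.~\eqref{eq:cs} with only a few qubits. Define
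\begin{equation}
 B_m(\lambda):=\max_f f'(\lambda),
\end{equation}
where $f$ ranges over real polynomials of degree at most $m$ with $\lvert f(z)\rvert\leqslant1$ for $\lvert z\rvert=1$.

\emph{Result 5. For fixed $n\geqslant2$ and $m$, $\Hopt=\gamma_{n,m}r^2+O(r^3)$, where}
\begin{equation}
 (n-1)B_m^2+m^2\lambda^{2m-2}\leqslant\gamma_{n,m}\leqslant nB_m^2.
 \label{eq:fixed}
\end{equation}
\emph{If one maximally mixed qubit is added, the optimal coefficient is exactly $nB_m^2$.}

Appendix~\ref{app:fixed} gives the proof. The protocol polarizes the probe along $x$ and the spectators along $z$, and precedes invocation $j$ by $\exp(-i\theta_j\sigma_x^{\otimes n}/2)$ with a suitable angle $\theta_j$.

The choice $f=z^m$ reproduces Eq.~\eqref{eq:cs}, so to this order the new protocol is never worse than the correlated state protocol. Since $B_1=1$, that protocol is optimal to lowest order for one invocation. For more invocations it need not be. Appendix~\ref{app:fixed} shows that $B_2^2=1/(1-\lambda^2)>4\lambda^2$ when $\lambda^2<1/2$. At $\lambda=1/2$ and $m=2$, for instance, the coefficient rises from $n$ to $(4n-1)/3$.

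In general
\begin{equation}
 \frac{1-\lambda^m}{1-\lambda^2}\leqslant B_m\leqslant\frac{1}{1-\lambda^2}.
 \label{eq:Bm}
\end{equation}
As $m$ grows, each spectator therefore contributes $r^2/(1-\lambda^2)^2\approx\kappa(r)C_0$. This exceeds the contribution per qubit in Eq.~\eqref{eq:cs}, even when that is maximized over $m$, by a factor tending to $e^2/4$ as $\lambda\to1$.

\section{Discussion}

We have determined the optimal quantum Fisher information for estimating the depolarizing parameter with many noisy qubits and arbitrary unitary control. It depends on the initial states only through their entropy deficit per invocation. We found exactly how much deficit is needed to match unlimited pure states, and showed that the correlated state protocol is not optimal in general.

Results 1 and 2 also hold for the phase-flip channel of Ref.~\cite{collins13}, with flip probability $(1-\lambda)/2$. There $g$ has a closed form, derived at the end of Appendix~\ref{app:g}. It is $a^2/(1-\lambda^2)$, where $a$ is the largest number in $[0,1]$ with $\kappa(a)-\kappa(\lambda a)\leqslant\epsilon$.

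For the depolarizing channel we do not have a closed form for $g$ when $0<\epsilon<h(\lambda)$, and we do not know how many spectators the supremum in Eq.~\eqref{eq:g} requires. We have not bounded the gate complexity of the recycling protocol. As in Ref.~\cite{cs}, the gates and spectators are assumed to be noiseless. The exact optimum for small registers at large polarization remains open.

\appendix

\section{Correlated state protocol with one invocation}
\label{app:cs}

The preparatory gates map $\sigma_y^{(j)}$ to $O_j=-\sigma_y^{(j)}\prod_{i\neq j}\sigma_x^{(i)}$. The prepared state is diagonal in the joint eigenbasis of these operators, and their eigenvalues $o_j=\pm1$ are independent with mean $r$.

Errors on qubit $1$ permute this basis. The error $\sigma_x$ flips $o_1$, the error $\sigma_y$ flips all of $o_2,\ldots,o_n$, and $\sigma_z$ does both. Thus $\Hcorr$ is the classical Fisher information of $(o_1,\ldots,o_n)$ after the channel.

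After the channel, $\expv{o_1}=\expv{o_2}=\lambda r$ and $\expv{o_1o_2}=\lambda r^2$. The variable $o_1$ alone has Fisher information $\Hs$. Given $o_1=1$, the mean of $o_2$ is $\lambda r(1+r)/(1+\lambda r)$, which has a nonzero derivative. The chain rule for Fisher information gives $\Hcorr>\Hs$.

For the upper bound, suppose that we are told $o_1$ and whether the other signs were flipped. Those signs can then be generated without knowing $\lambda$, so these data have Fisher information at least $\Hcorr$. Their four probabilities are $[1+\lambda(1\pm2r)]/4$, $(1-\lambda)/4$ and $(1-\lambda)/4$, which give the right side of Eq.~\eqref{eq:csbounds}. That expression is even and strictly convex in $r$, and equals $\Hpure$ at $r=1$.

\section{The input subspace}
\label{app:subspace}

Let $\rho$ be a state of $q$ qubits, $M$ an observable, $\mathcal{O}$ a finite set of observables, and $\delta>0$. On $k$ copies of the system, let $O^{[k]}$ be the sum of $O$ over the copies. Put $w=k^{1/4}$ and
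\begin{equation}
 F=\sum_{O\in\mathcal{O}}\left(\frac{O^{[k]}}{k}-\Tr[\rho O]\right)^2.
\end{equation}
We show that there are $\eta_k\to0$ and, for all large $k$, a subspace $K$ and a number $y$ such that:
\begin{enumerate}
\item[(i)] $\ln\dim K\geqslant k[S(\rho)-2\delta]$;
\item[(ii)] $K$ lies in the spectral subspace of $M^{[k]}$ for the interval $[y-w,y+w]$;
\item[(iii)] $\Tr[\tau F]\leqslant\eta_k$ for every state $\tau$ supported on $K$.
\end{enumerate}

Choose $u$ uniformly from $[0,w)$. Let $P_i$ be the spectral projector of $M^{[k]}$ for $[u+iw,u+(i+1)w)$, where $i$ is an integer. Only $O(k)$ of these are nonzero. Two eigenvalues that differ by $\nu$ share an interval with probability
\begin{equation}
 \max\left\{0,1-\frac{\lvert\nu\rvert}{w}\right\}=\int_{-\infty}^{\infty} e^{i\theta\nu/w}p(\theta)\,\mathrm{d}\theta,
\end{equation}
where $p(\theta)=(1-\cos\theta)/(\pi\theta^2)$ is a probability density. The average over $u$ of $\sum_iP_i\rho^{\otimes k}P_i$ is therefore $\int p(\theta)\,\rho(\theta/w)^{\otimes k}\,\mathrm{d}\theta$, where $\rho(s):=e^{isM}\rho e^{-isM}$. Moreover,
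\begin{equation}
 \Tr[\rho(s)^{\otimes k}F]\leqslant\sum_{O\in\mathcal{O}}\left\{\frac{\lVert O\rVert^2}{k}+\bigl(\Tr[(\rho(s)-\rho)O]\bigr)^2\right\}.
\end{equation}
At $s=\theta/w$ the right side is uniformly bounded, and it tends to zero for each $\theta$. By dominated convergence there are positive $\eta_k\to0$, and a value of $u$ for each $k$, such that
\begin{equation}
 \sum_i\Tr[\rho^{\otimes k}P_iFP_i]\leqslant\eta_k/4.
\end{equation}

Within the range of $P_i$, let $K_i$ be the span of the eigenvectors of $P_iFP_i$ with eigenvalue at most $\eta_k$. Let $\Pi_i$ project onto it. Each $K_i$ satisfies (ii) and (iii). Since $P_iFP_i\geqslant\eta_k(P_i-\Pi_i)$, we have $\sum_i\Tr[\rho^{\otimes k}\Pi_i]\geqslant3/4$.

By the law of large numbers, the eigenvalues of $\rho^{\otimes k}$ that exceed $e^{-k[S(\rho)-\delta]}$ sum to at most $1/4$ for large $k$. Hence
\begin{equation}
 \frac34\leqslant\frac14+e^{-k[S(\rho)-\delta]}\sum_i\dim K_i.
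\end{equation}
The sum has $O(k)$ terms, so the largest $K_i$ also satisfies (i).

\section{Quantum Fisher information of the recycling protocol}
\label{app:protocol}

Since $g$ is concave, it is continuous at $\epsilon>0$. Result 1 therefore supplies the upper bound in Result 2. We prove the lower bound at a parameter value $\lambda_0$. All quantities refer to $\lambda_0$ unless an argument $\lambda$ is shown.

Take $\rho$ on $q$ qubits with $\Delta(\rho)\leqslant\epsilon$, and $M$ with $\cE(M)=0$ and $\mu:=\Tr[\rho M]>0$. Put $v=\Tr[\rho\cV(M)]$, which is positive because $J$ is finite. It suffices to attain $\mu^2/v$ per invocation.

Mixing $\rho$ with a little of the maximally mixed state changes $\mu$ and $v$ arbitrarily little. Since $\Delta$ is convex and vanishes on that state, we may assume that $\rho$ has full rank and $\Delta(\rho)<\epsilon$. Fix $\delta>0$ and a number of rounds $R$ such that
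\begin{equation}
 \Delta(\rho)+4\delta+\frac{\delta\epsilon}{\kappa(r)}+\frac{q\ln2}{R}<\epsilon.
 \label{eq:room}
\end{equation}
Let $k=\lfloor m/R\rfloor$. In what follows $k\to\infty$, while $\rho$, $M$, $\delta$ and $R$ are fixed.

\subsection{Subspaces}

Let $Y=-\ln\Gamma\rho$, so that $\Tr[\rho\,\Gamma(Y)]=S(\Gamma\rho)$. Take $K$ and $y$ from Appendix~\ref{app:subspace}, with $\mathcal{O}=\{M,\cV(M),\Gamma(Y)\}$. Property (iii) implies, uniformly over states $\tau$ on $K$,
\begin{equation}
 \Tr[\tau O^{[k]}]=k\Tr[\rho O]+o(k)\qquad(O\in\mathcal{O}).
 \label{eq:means}
\end{equation}
The channels on different copies act independently. For any observable $O$ and number $c$, this gives
\begin{equation}
 \Gamma^{\otimes k}\bigl[(O^{[k]}-c)^2\bigr]=\bigl(\Gamma(O)^{[k]}-c\bigr)^2+\cV(O)^{[k]}.
 \label{eq:square}
\end{equation}

Apply this with $O=Y$ and $c=kS(\Gamma\rho)$. By (iii) and Chebyshev's inequality, $\Gamma^{\otimes k}(\tau)$ has weight $1-o(1)$, uniformly in $\tau$, on the subspace where $Y^{[k]}\leqslant k[S(\Gamma\rho)+\delta]$. Since $\Tr e^{-Y^{[k]}}=1$, that subspace has dimension at most $e^{k[S(\Gamma\rho)+\delta]}$.

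Let $K'$ be the span of the images of that subspace under the spectral projectors of $M^{[k]}$. There are at most $(k+1)^{2^q}$ such projectors, so for large $k$,
\begin{equation}
 \ln\dim K'\leqslant k[S(\Gamma\rho)+2\delta].
\end{equation}
The projector onto $K'$ commutes with $M^{[k]}$. The output therefore still has weight $1-o(1)$ on $K'$ after $M^{[k]}$ is measured.

Let $W$ be the span of the computational basis states of $n$ qubits with at most $n[(1-r)/2+\zeta]$ ones. For a small enough fixed $\zeta>0$, we have $\ln\dim W\leqslant n[\ln2-\kappa(r)+\delta]$. By Hoeffding's inequality, $\rho_0^{\otimes n}$ has weight at most $e^{-2\zeta^2n}$ outside $W$.

\subsection{The circuit}

Divide the $n$ qubits into a work register of $kq$ qubits, a record of $O(\log k)$ qubits and a store containing the rest. Put $b=\lceil\dim K'/\dim K\rceil$, so that $\ln b\leqslant k[\Delta(\rho)+4\delta]+\ln2$.

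Choose subspaces $W_1,\ldots,W_R$ of the store with $\dim W_t=b^{t-1}\dim W$. There are enough qubits for this when
\begin{equation}
 m[\Delta(\rho)+4\delta]+n\delta+kq\ln2+O(\log k)\leqslant n\kappa(r),
\end{equation}
which Eq.~\eqref{eq:room} guarantees for large $m$.

The first unitary maps $W$ into $K\otimes W_1\otimes\ket{0\ldots0}$, the last factor being the record. Round $t$ has four steps.
\begin{enumerate}
\item Write a bit $f_t$ into the record, equal to $1$ on $K\otimes W_t$ and $0$ on its orthogonal complement.
\item Invoke the channel once on each of the $k$ copies in the work register.
\item Write the eigenvalue $z_t$ of $M^{[k]}$ into the record.
\item If $t<R$, apply a unitary to the work register and store that maps $K'\otimes W_t$ into $K\otimes W_{t+1}$.
\end{enumerate}
The choice of $b$ makes step 4 possible. Steps 1 and 3 are controlled unitaries onto record cells that are never touched again. Reading those cells at the end gives the same statistics as projective measurements at those steps, and we analyze them as such. Any leftover invocations act on the work register after the last round.

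The final observable is
\begin{equation}
 T=\sum_{t=1}^RT_t,\qquad T_t=f_t\,(z_t-\lambda_0y).
\end{equation}
We set $T=0$ on record strings that encode no valid values, so that $\lvert T\rvert=O(m)$.

\subsection{Moments of the final observable}

Any state in the circuit, restricted to an event in the record and left unnormalized, has the form $\tau(\lambda)=\sum_eP_\lambda(e)\tau_e$. Here $e$ is the string of Pauli errors, and $\tau_e\geqslant0$ is independent of $\lambda$ and has trace at most $1$. The Cauchy--Schwarz inequality gives
\begin{equation}
 \lVert\dot\tau\rVert_1\leqslant\sum_e\lvert\dot P_\lambda(e)\rvert\leqslant\sqrt{m\Hpure}.
 \label{eq:score}
\end{equation}
In particular, $\expv{T^2}$ and $\partial_\lambda\expv{T}$ are $O(m^2)$ for any initial state. Both are linear in that state, so its exponentially small part outside $W$ is negligible. We may therefore take the initial state to be supported on $W$.

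Let $\tau_t(\lambda)$ be the unnormalized state of the work register after step 1 of round $t$, on the event $f_t=1$. It is supported on $K$ for every $\lambda$. We have $\Tr\tau_1=1$, and the construction of $K'$ gives $\Tr\tau_{t+1}\geqslant[1-o(1)]\Tr\tau_t$. As $R$ is fixed, $\Tr\tau_t=1-o(1)$ for all $t$.

Since $\Gamma(M)=\lambda M$,
\begin{equation}
 \expv{T_t}_\lambda=\Tr\bigl[\tau_t(\lambda)(\lambda M^{[k]}-\lambda_0y)\bigr].
\end{equation}
Differentiating at $\lambda_0$ gives
\begin{equation}
 \partial_\lambda\expv{T_t}=\Tr[\tau_tM^{[k]}]+\lambda_0\Tr[\dot\tau_t(M^{[k]}-y)].
\end{equation}
The first term is $k\mu+o(k)$ by Eq.~\eqref{eq:means}. By (ii) and Eq.~\eqref{eq:score}, the second has modulus at most $w\sqrt{m\Hpure}=O(k^{3/4})$. Thus $\partial_\lambda\expv{T}=m\mu+o(m)$.

Equations~\eqref{eq:means} and~\eqref{eq:square}, together with (ii), give
\begin{equation}
\begin{split}
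 \expv{T_t^2}&=\Tr\bigl[\tau_t\{\lambda_0^2(M^{[k]}-y)^2+\cV(M)^{[k]}\}\bigr]\\
 &=kv+o(k).
\end{split}
\end{equation}
Given any earlier record, (ii) shows that the conditional mean of $T_t$ has modulus at most $w$. For $s<t$ it follows that $\lvert\expv{T_sT_t}\rvert\leqslant w\expv{T_s^2}^{1/2}=o(k)$. Hence $\expv{T^2}=mv+o(m)$.

Equation~\eqref{eq:moment} now gives $H\geqslant m\mu^2/v-o(m)$, which proves Result 2.

\section{Properties of the optimal yield}
\label{app:g}

\subsection{Reduction to a scalar variable}

Fix $\rho$ and $M=\sum_iM_i\Pi_i$, where the $\Pi_i$ are now the spectral projectors of $M$ and $\cE(M)=0$. Put $s_i=\Tr[\bar\rho\,\Pi_i]$ and $x_i=\Tr[\rho\,\Pi_i]/s_i$. The state $\bar\rho$ is the average of the four Pauli conjugates of $\rho$, so $\rho\leqslant4\bar\rho$. Terms with $s_i=0$ can therefore be omitted.

In this appendix angle brackets denote averages with weights $s_i$. Then
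\begin{equation}
 0\leqslant x\leqslant4,\qquad\expv{x}=1,\qquad\expv{M}=0.
\end{equation}
Let $j(\rho,M)$ be the expression in braces in Eq.~\eqref{eq:J}. For any number $c$, Eq.~\eqref{eq:V} and completing the square give
\begin{equation}
\begin{split}
 j(\rho,M)&=\left\langle2(x-c)M-(1-\lambda)(1+\lambda x)M^2\right\rangle\\
 &\leqslant\frac{1}{1-\lambda}\left\langle\frac{(x-c)^2}{1+\lambda x}\right\rangle.
\end{split}
\label{eq:Jscalar}
\end{equation}

A measurement cannot increase relative entropy~\cite{lindblad}. Applying this to each term of Eq.~\eqref{eq:relent}, with the measurement $\{\Pi_i\}$, gives
\begin{equation}
 \Delta(\rho)\geqslant\expv{\phi(x)}.
 \label{eq:Dscalar}
\end{equation}
Here, with $x_\lambda=1-\lambda+\lambda x$,
\begin{equation}
 \phi(x)=x\ln x-x_\lambda\ln x_\lambda-(1-\lambda)(x-1).
\end{equation}
The last term has zero average and ensures that $\phi(1)=\phi'(1)=0$.

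\subsection{The threshold}

Take $c=1/(1+3\lambda)$. Multiplying out verifies that
\begin{equation}
 \frac{(x-c)^2}{1+\lambda x}=c^2\left[1+(2+9\lambda)x-\frac{(1+4\lambda)\,x(4-x)}{1+\lambda x}\right].
\end{equation}
Using $\expv{x}=1$ and $x\leqslant4$ in Eq.~\eqref{eq:Jscalar}, we obtain
\begin{equation}
 j(\rho,M)\leqslant\Hpure-\frac{c^2}{1-\lambda}\expv{x(4-x)}.
\end{equation}
In particular, $J\leqslant\Hpure$.

Suppose that $g(\epsilon)=\Hpure$. Then there is a sequence of pairs $(\rho,M)$ with $\Delta(\rho)\leqslant\epsilon$ and $\expv{x(4-x)}\to0$. As $\expv{x}=1$, the distributions of $x$ converge weakly to weight $3/4$ at $0$ and weight $1/4$ at $4$. The function $\phi$ is continuous on $[0,4]$, so Eq.~\eqref{eq:Dscalar} gives
\begin{equation}
 \epsilon\geqslant\tfrac34\phi(0)+\tfrac14\phi(4)=h(\lambda).
\end{equation}
This proves Result 3.

\subsection{The slope}

Let $\psi(x)=(x-1)^2/(1+\lambda x)$. By Eq.~\eqref{eq:Jscalar} with $c=1$ and Eq.~\eqref{eq:Dscalar}, $C(\lambda)$ is at most the supremum of $\psi/[(1-\lambda)\phi]$ on $[0,4]$. The second derivatives are
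\begin{equation}
 \phi''=\frac{(1-\lambda)(1+\lambda x)}{x\,x_\lambda},\qquad
 \psi''=\frac{2(1+\lambda)^2}{(1+\lambda x)^3}.
\end{equation}

Put $z=\lambda x+(1-\lambda)/2$. The inequality of arithmetic and geometric means gives $\lambda xx_\lambda\leqslant z^2$ and $(1+\lambda x)^2\geqslant2(1+\lambda)z$. Therefore
\begin{equation}
 \frac{\phi''}{\psi''}=\frac{(1-\lambda)(1+\lambda x)^4}{2(1+\lambda)^2xx_\lambda}\geqslant2\lambda(1-\lambda).
\end{equation}
Both $\phi$ and $\psi$ vanish at $x=1$, as do their first derivatives. Hence $\phi\geqslant2\lambda(1-\lambda)\psi$, which gives $C\leqslant C_0(1+\lambda)^2/(4\lambda)$.

For the other bound, note that $\phi''''=2/x^3-2\lambda^4/x_\lambda^3\geqslant0$, so $\phi''$ is convex. Put $d=(x-1)/3$, which lies in $[-1/3,1]$. Taylor's formula and Jensen's inequality give
\begin{equation}
\begin{split}
 \phi(x)&=(x-1)^2\int_0^1(1-s)\,\phi''(1+3sd)\,\mathrm{d}s\\
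 &\geqslant\tfrac12(x-1)^2\phi''(1+d).
\end{split}
\end{equation}
With $\beta=\lambda/(1+\lambda)$, this yields
\begin{equation}
 \frac{\psi}{(1-\lambda)\phi}\leqslant C_0\;\frac{1+d}{1+\beta d}\;\frac{1+\lambda d}{1+3\beta d}.
\end{equation}
For $d\geqslant0$ the two fractions on the right are at most $2$ and $1$, respectively. For $d<0$ they are at most $1$ and $1+\lambda$. Thus $C\leqslant2C_0$, which completes Result 4.

\subsection{The phase-flip channel}

For this channel, replace $\cE$ by $\cE(X)=(X+\sigma_zX\sigma_z)/2$, where $\sigma_z$ acts on the probe, and replace $\Hpure$ by $1/(1-\lambda^2)$. The proofs of Results 1 and 2 and of Eq.~\eqref{eq:Dscalar} are otherwise unchanged.

Now $M$ anticommutes with $\sigma_z$. Its nonzero eigenvalues come in opposite pairs with equal weights $s_i$, and on each pair $x=1\pm\alpha$ for some $\alpha\in[0,1]$. On the kernel of $M$ we have $x=1$ and put $\alpha=0$. Completing the square on each pair gives $j\leqslant\expv{\alpha^2}/(1-\lambda^2)$, while Eq.~\eqref{eq:Dscalar} becomes $\Delta\geqslant\expv{\kappa(\alpha)-\kappa(\lambda\alpha)}$. The function
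\begin{equation}
 \kappa(\alpha)-\kappa(\lambda\alpha)=\sum_{l\geqslant1}\frac{(1-\lambda^{2l})\,\alpha^{2l}}{2l(2l-1)}
\end{equation}
is increasing and convex in $\alpha^2$. Jensen's inequality then bounds $g$ by the expression stated in the Discussion. The state $(I+a\sigma_x)/2$, with $M=\sigma_x$, attains it.

\section{Weak polarization with a fixed number of qubits}
\label{app:fixed}

Use the inner product $(X,Y)=2^{-n}\Tr[X^\dagger Y]$ and its norm $\lVert\cdot\rVert_2$. The initial state is $2^{-n}[I+rA_0+O(r^2)]$, with $\lVert A_0\rVert_2^2=n$. The final state is $2^{-n}[I+rA(\lambda)+O(r^2)]$, where $A(\lambda)$ is the image of $A_0$ under the circuit. The remainder and its derivative are bounded uniformly over the unitaries. As in Ref.~\cite{collins19}, solving for $\Lambda$ gives $\Lambda=r\dot A+O(r^2)$ and
\begin{equation}
 H=r^2\lVert\dot A\rVert_2^2+O(r^3).
\end{equation}

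\emph{Upper bound.} Replace $\lambda$ by a complex variable $z$, so that $A(z)$ is a polynomial of degree at most $m$ with Hermitian coefficients. The map $\cE$ is an orthogonal projection, so $\cE+z(\mathrm{id}-\cE)$ preserves the norm when $\lvert z\rvert=1$. Thus $\lVert A(z)\rVert_2=\sqrt n$ on the unit circle.

If $\dot A(\lambda)\neq0$, let $X$ be the unit vector along it. Then $f(z)=(X,A(z))/\sqrt n$ is a real polynomial bounded by $1$ on the unit circle. Therefore $\lVert\dot A\rVert_2=\sqrt n\,f'(\lambda)\leqslant\sqrt n\,B_m$. Additional maximally mixed qubits do not affect this argument.

\emph{Protocol.} Take $A_0=\sigma_x^{(1)}+Z$, where $Z=\sum_{j\geqslant2}\sigma_z^{(j)}$. Let $\Sigma=\sigma_x^{\otimes n}$ and $\tilde Z=-i\Sigma Z$. The Hermitian operators $\sigma_x^{(1)}$, $Z$ and $\tilde Z$ are orthogonal, with squared norms $1$, $n-1$ and $n-1$.

Since $\Sigma$ anticommutes with $Z$, conjugation by $e^{-i\theta\Sigma/2}$ acts on the coefficients of $(Z,\tilde Z)$ as the plane rotation $\mathcal{R}(\theta)$. It leaves $\sigma_x^{(1)}$ fixed. The channel fixes $Z$ and multiplies $\tilde Z$ and $\sigma_x^{(1)}$ by $\lambda$. Hence
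\begin{equation}
 \lVert\dot A\rVert_2^2=(n-1)\lvert\mathbf{v}'(\lambda)\rvert^2+m^2\lambda^{2m-2},
\end{equation}
where, with $E(z)=\diag(1,z)$,
\begin{equation}
 \mathbf{v}(z)=\mathcal{R}(\theta_{m+1})E(z)\cdots E(z)\mathcal{R}(\theta_1)\binom{1}{0}.
 \label{eq:lattice}
\end{equation}

Every admissible $f$ is the first component of such a vector. This is the lattice factorization used for lossless filters~\cite{vaidyanathan} and in quantum signal processing~\cite{low}, and we recall its proof.

The Fej\'er--Riesz theorem gives a real polynomial $\tilde f$ of degree at most $m$ with $\lvert f\rvert^2+\lvert\tilde f\rvert^2=1$ on the unit circle. Write $(f,\tilde f)^\top=\sum_{l=0}^m\mathbf{v}_lz^l$. The coefficient of $z^m$ in this identity is $\mathbf{v}_0\cdot\mathbf{v}_m=0$. A rotation therefore puts $\mathbf{v}_0$ on the first axis and $\mathbf{v}_m$ on the second. The rotated vector is $E(z)$ times a polynomial vector of degree at most $m-1$, again of unit norm on the circle. Induction gives Eq.~\eqref{eq:lattice}.

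An extremal $f$ gives $\lvert\mathbf{v}'(\lambda)\rvert\geqslant B_m$, and hence the lower bound in Eq.~\eqref{eq:fixed}. If an additional maximally mixed qubit serves as the probe, $Z$ includes all $n$ polarized qubits and the coefficient is $nB_m^2$. This proves Result 5.

\emph{Values of $B_m$.} The two arguments above show that $B_m$ is the maximum of $\lvert\mathbf{v}'(\lambda)\rvert$ over the angles. For $m=1$ this is $1$. For $m=2$, put $c=\cos\theta_2$ and $s=\sin\theta_2$. Up to a rotation,
\begin{equation}
 \mathbf{v}'(\lambda)=\begin{pmatrix}0&-s\\ s&2\lambda c\end{pmatrix}\binom{\cos\theta_1}{\sin\theta_1}.
\end{equation}
The largest singular value of this matrix is $\lambda\lvert c\rvert+\sqrt{1-(1-\lambda^2)c^2}$. When $\lambda^2\leqslant1/2$, its maximum is $(1-\lambda^2)^{-1/2}$, attained at $c=\lambda/\sqrt{1-\lambda^2}$.

The upper bound in Eq.~\eqref{eq:Bm} is the Schwarz--Pick lemma. For the lower bound, take
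\begin{equation}
 f(z)=\frac{z-\lambda}{1-\lambda z}\;\frac{1-\lambda^mz^m}{1+\lambda^m}.
\end{equation}
This is a real polynomial of degree at most $m$, and each factor has modulus at most $1$ on the unit circle. Its derivative at $\lambda$ is $(1-\lambda^m)/(1-\lambda^2)$.

\begin{thebibliography}{99}
\bibitem{helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{fujiwara01} A. Fujiwara, Phys. Rev. A \textbf{63}, 042304 (2001).
\bibitem{fujiwara03} A. Fujiwara and H. Imai, J. Phys. A \textbf{36}, 8093 (2003).
\bibitem{cs} D. Collins and J. Stephens, \emph{Depolarizing channel parameter estimation using noisy initial states}, arXiv:1506.06147.
\bibitem{modi} K. Modi, H. Cable, M. Williamson, and V. Vedral, \emph{Quantum correlations in mixed-state metrology}, arXiv:1003.1174.
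\bibitem{collins13} D. Collins, \emph{Mixed state Pauli channel parameter estimation}, arXiv:1208.6049.
\bibitem{collins19} D. Collins, \emph{Qubit-channel metrology with very noisy initial states}, arXiv:1706.03552.
\bibitem{larrechea} D. Collins and T. Larrechea, \emph{Noisy initial-state qubit-channel metrology with additional undesirable noisy evolution}, arXiv:2412.12085.
\bibitem{mehmood} Y. Mehmood, E. Trombetti, M. Pezzutto, and S. Gherardini, \emph{Sequential strategy for depolarizing strength estimation}, arXiv:2611.21360.
\bibitem{fiderer} L. J. Fiderer, J. M. E. Fra\"isse, and D. Braun, \emph{Maximal quantum Fisher information for mixed states}, arXiv:1905.06101.
\bibitem{lipka} P. Lipka-Bartosik and R. Demkowicz-Dobrza\'nski, \emph{Thermodynamic work cost of quantum estimation protocols}, arXiv:1805.01477.
\bibitem{hho} M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. A \textbf{67}, 062104 (2003).
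\bibitem{abin} D. Aharonov, M. Ben-Or, R. Impagliazzo, and N. Nisan, \emph{Limitations of noisy reversible computation}, arXiv:quant-ph/9611028.
\bibitem{sv} L. J. Schulman and U. V. Vazirani, in \emph{Proceedings of the 31st ACM Symposium on Theory of Computing} (1999), p. 322.
\bibitem{katariya} V. Katariya and M. M. Wilde, \emph{Geometric distinguishability measures limit quantum channel estimation and discrimination}, arXiv:2004.10708.
\bibitem{zhou} S. Zhou and L. Jiang, \emph{Asymptotic theory of quantum channel estimation}, arXiv:2003.10559.
\bibitem{macieszczak} K. Macieszczak, arXiv:1312.1356.
\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. \textbf{40}, 147 (1975).
\bibitem{vaidyanathan} P. P. Vaidyanathan, \emph{Multirate Systems and Filter Banks} (Prentice Hall, 1993).
\bibitem{low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\end{thebibliography}

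\end{document}
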